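\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}

\title{Failure of infinite $q$-log-convexity for\\ $q$-Stieltjes moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhu [Adv. Appl. Math. 81 (2016)] showed that Stieltjes moment
sequences are infinitely log-convex. For $q$-Stieltjes moment sequences, Zhu
[SIAM J. Discrete Math. 32 (2018)] obtained $3$-$q$-log-convexity. We prove
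that the number $3$ is best possible.

We also show that the failure is systematic. If the representing measure is
discrete, has at least four positive atoms accumulating at most at $0$, and
satisfies an independence condition, then all high iterates of the
log-convexity operator have negative coefficients. In particular, a nonzero
$q$-Stieltjes moment sequence with an irreducible linear recurrence of order
$d$ is infinitely $q$-log-convex if and only if $d\le3$.

As applications, infinite coefficientwise log-convexity fails for the
Carlitz--Riordan $q$-Catalan numbers, for the two-variable Bell and Eulerian
polynomials, for Narayana polynomials of bounded height, and for some
$q$-Stieltjes moment sequences of binomial type.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Infinite log-convexity}

For a sequence $a=(a_n)_{n\ge0}$, define a new sequence $\LL a$ by
\[
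(\LL a)_n=a_na_{n+2}-a_{n+1}^2\qquad(n\ge0).
\]
A nonnegative real sequence is \emph{infinitely log-convex} if all the
iterates $\LL^ka$ are nonnegative. This notion is due to Chen and Xia
\cite{CX11}. Its counterpart for log-concavity has a longer history, see
McNamara and Sagan \cite{MS10}, Br\"and\'en \cite{Bra11}, and the recent work
of Xie and Zhang \cite{XZ26}. Wang and Zhu \cite{WZ16} showed that $\LL$
preserves the class of \emph{Stieltjes moment sequences}, that is, sequences
$a_n=\int_0^\infty x^n\,d\mu(x)$ with $\mu\ge0$. Every such sequence is
therefore infinitely log-convex.

Now let the $a_n$ be real polynomials in a set $\x$ of indeterminates. The
sequence is \emph{$k$-$\x$-log-convex} if $(\LL^ma)_n$ has nonnegative
coefficients for $1\le m\le k$ and $n\ge0$. It is \emph{infinitely
$\x$-log-convex} if this holds for every $k$. For one indeterminate and $k=1$,
this is the $q$-log-convexity of Liu and Wang \cite{LW07}.

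\subsection{Total positivity}

A polynomial sequence is an \emph{$\x$-Stieltjes moment} ($\x$-SM) sequence if
every minor of the Hankel matrix $[a_{i+j}]_{i,j\ge0}$ has nonnegative
coefficients. For real sequences this condition characterizes Stieltjes moment
sequences \cite{Pin10}.

Large classes of $\x$-SM sequences come from continued fractions
\cite{PSZ23,WZ16} and from exponential Riordan arrays. The row-generating
polynomials $S_n(q)$ of the exponential Riordan array $(g,f)$ are the Sheffer
polynomials given by
\[
\sum_{n\ge0}S_n(q)\frac{t^n}{n!}=g(t)\exp(qf(t)).
\]
They are of \emph{binomial type} when $g=1$. Zhu proved that they are $q$-SM
under P\'olya frequency hypotheses in \cite{Zhu21}, and under a moment
hypothesis on the coefficients of $f$ and $g$ in \cite{Zhu26}. The statements
on iterates of $\LL$ in \cite{Zhu21} all rest on the next result.

\begin{lem}[{\cite{Zhu18}, \cite[Lemma 1.5]{Zhu21}}]\label{lem:three}
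Every $\x$-SM sequence is $3$-$\x$-log-convex.
\end{lem}

Zhu \cite[Section 5]{Zhu18} conjectured that several classical $q$-SM
sequences, among them the Bell, Eulerian and Narayana polynomials, are
infinitely $q$-log-convex. A coefficientwise form of the theorem of Wang and
Zhu would prove this conjecture and would replace $3$ by $\infty$ throughout
\cite{Zhu21}. We show that no such theorem exists, and we identify a general
obstruction.

\subsection{Limits of iterated $q$-log-convexity}

Let $I\subseteq(0,\infty)$ be a nonempty open interval and let
$1\le d\le\infty$. We say that a sequence $a$ in $\R[q]$ has the
\emph{discrete spectrum} $(x_j)_{0\le j<d}$ on $I$ if
\begin{equation}\label{eq:spectrum}
a_n(q)=\sum_{0\le j<d}w_j(q)\,x_j(q)^n\qquad(n\ge1,\ q\in I),
\end{equation}
where $w_j(q)>0$, the functions $x_0>x_1>\cdots>0$ are real analytic on $I$,
and $x_j(q)\to0$ for each $q$ when $d=\infty$. Let $G$ be the additive group
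of functions on $I$ generated by the $\log(x_0/x_j)$. Our main result is the
following.

\begin{thm}\label{thm:main}
Let $a$ have a discrete spectrum with $d\ge4$. Assume that
\begin{itemize}
\item[\rm(a)] $G$ has rank at least $2$;
\item[\rm(b)] elements of $G$ that are linearly independent over $\Z$ are
linearly independent over $\R$.
\end{itemize}
Then there is $k_0$ such that, for each $k\ge k_0$, the polynomial
$(\LL^ka)_n$ has a negative coefficient for all sufficiently large $n$.
\end{thm}

Both hypotheses hold when the functions $\log x_j$ are linearly independent
over $\R$. The failure is purely coefficientwise, since $(\LL^ka)_n(q)>0$ for
all $q\in I$ and $n\ge1$. A condition on the four largest atoms makes it occur
as early as Lemma \ref{lem:three} permits.

\begin{thm}\label{thm:four}
Let $a$ have a discrete spectrum on $I$ with $d\ge4$. Suppose that
$x_0x_3-x_1x_2$ vanishes at some point of $I$, but not identically. Then, for
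each $k\ge4$, the polynomial $(\LL^ka)_n$ has a negative coefficient for all
sufficiently large $n$.
\end{thm}

For irreducible linear recurrences we obtain a complete answer.

\begin{thm}\label{thm:recurrence}
Let $a$ be a $q$-SM sequence, not identically zero, with
$\sum_{i=0}^dc_ia_{n+i}=0$ for all $n\ge0$. Suppose that
$\chi(x)=\sum_{i=0}^dc_ix^i$ is monic of degree $d$ and irreducible over
$\R(q)$. Then $a$ is infinitely $q$-log-convex if and only if $d\le3$.
\end{thm}

The obstruction also reaches measures with unbounded support. Define the
two-variable Bell polynomials, also known as $r$-Bell polynomials, by
\begin{equation}\label{eq:bell}
\sum_{n\ge0}B_n(\gamma,q)\frac{t^n}{n!}=\exp\bigl(\gamma t+q(e^t-1)\bigr).
\end{equation}
They are $(\gamma,q)$-SM by \cite[Theorem 1.7 (ii)]{Zhu21} with $f=e^t-1$.

\begin{thm}\label{thm:riordan}
\begin{itemize}
\item[\rm(i)] The row-generating polynomials
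\[
q^n+(q+1)^n+(q+2)^n+(q+4)^n
\]
of the exponential Riordan array $(1+e^t+e^{2t}+e^{4t},\,t)$ are $q$-SM but
not $4$-$q$-log-convex.
\item[\rm(ii)] The sequence $(B_n(\gamma,q))_{n\ge0}$ is not infinitely
$(\gamma,q)$-log-convex.
\item[\rm(iii)] For all sufficiently large $N$, the row-generating polynomials
of $(1,\,Nt+e^t-1)$ are $q$-SM but not infinitely $q$-log-convex.
\end{itemize}
\end{thm}

By (i), Lemma \ref{lem:three} is optimal and $\LL$ does not preserve the
$q$-SM property. By (ii), infinite log-convexity fails even under the
hypotheses of \cite[Theorem 1.7]{Zhu21}.

We do not settle Zhu's conjecture for the one-variable Bell, Eulerian and
Narayana polynomials themselves. We show that it fails for standard
refinements of the first two and for height truncations of the third. Our
proof of Theorem \ref{thm:main} gives no bound for $k_0$.

Section 2 shows that a collision between the two largest atoms of an iterate
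forces negative coefficients, and proves Theorem \ref{thm:four}. Section 3
shows that collisions are unavoidable, and proves Theorems \ref{thm:main} and
\ref{thm:recurrence}. Theorem \ref{thm:riordan} is proved in Section 4. In
Section 5 we treat Eulerian polynomials and Dyck paths, including the
Carlitz--Riordan $q$-Catalan numbers.

\section{Growth of the iterated sequences}

Call a set $S\subset\R$ \emph{admissible} if it has at least three elements
and only finitely many elements below any given bound. Then
\[
\Lambda S=\{s+s':\ s,s'\in S,\ s\ne s'\}
\]
is again admissible.

\begin{lem}\label{lem:growth}
Let $S$ be admissible, and let $b_n=\sum_{s\in S}w_se^{-ns}<\infty$ for
$n\ge1$, where all $w_s>0$. Then for every $k\ge0$ we have $(\LL^kb)_n>0$ for
$n\ge1$, and
\[
\lim_{n\to\infty}\frac1n\log(\LL^kb)_n=-\min\Lambda^kS.
\]
\end{lem}

\begin{proof}
With $s_0=\min S$ we have $w_{s_0}e^{-ns_0}\le b_n\le b_1e^{-(n-1)s_0}$, which
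gives the case $k=0$. The classical identity
\begin{equation}\label{eq:pairs}
(\LL b)_n=\sum_{s<s'}w_sw_{s'}\,(e^{-s}-e^{-s'})^2\,e^{-n(s+s')}
\end{equation}
shows that $\LL b$ satisfies the hypothesis with $\Lambda S$ in place of $S$.
The result follows by induction.
\end{proof}

For the rest of this section, $a$ has a discrete spectrum on $I$ with $d\ge4$.
Put
\[
E_j=-\log x_j,\qquad S(q)=\{E_j(q):0\le j<d\},\qquad
\rho_k(q)=\min\Lambda^kS(q).
\]
By Lemma \ref{lem:growth},
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac1n\log(\LL^ka)_n(q)=-\rho_k(q)\qquad(q\in I).
\end{equation}

We compare $\rho_k$ with the same construction performed on functions. Let
$\EE_0=\{E_j:0\le j<d\}$, and let $\EE_{k+1}$ be the set of sums $e+e'$ of two
distinct functions in $\EE_k$. Each member of $\EE_k$ is a sum of $2^k$ of the
$E_j$, so two members of $\EE_k$ differ by an element of $G$.

If $d=\infty$, Dini's theorem shows that $x_j\to0$ uniformly on compact
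subintervals of $I$. Hence, for any $d$, only finitely many members of $\EE_k$
take a value below a given bound on a given compact subinterval. It follows
that
\[
m_k(q)=\min_{e\in\EE_k}e(q)
\]
exists and is continuous on $I$.

Distinct values come from distinct functions. By induction on $k$, this gives
\begin{equation}\label{eq:inclusion}
\Lambda^kS(q)\subseteq\{e(q):e\in\EE_k\},\qquad\text{so}\qquad
\rho_k(q)\ge m_k(q).
\end{equation}
Call $q\in I$ \emph{generic} if no nonzero element of $G$ vanishes at $q$. The
group $G$ is countable and consists of analytic functions, so all but
countably many points are generic. At a generic point, distinct members of
$\EE_k$ take distinct values, and both relations in \eqref{eq:inclusion} are
equalities.

\begin{prop}\label{prop:collision}
Suppose that two distinct members of $\EE_k$ take the value $m_k(q_0)$ at some
$q_0\in I$. Then, for each $l>k$, the polynomial $(\LL^la)_n$ has a negative
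coefficient for all sufficiently large $n$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:jump}
\rho_l(q_0)>m_l(q_0)\qquad(l>k).
\end{equation}
In this paragraph all functions are evaluated at $q_0$. We always have
$\rho_{l+1}>2\rho_l$, because $\Lambda$ adds distinct numbers. The hypothesis
gives $m_{k+1}=2m_k\le2\rho_k<\rho_{k+1}$. Suppose that $\rho_l>m_l$. By
\eqref{eq:inclusion}, both numbers are values of members of $\EE_l$, and these
members are distinct. Thus $m_{l+1}\le m_l+\rho_l<2\rho_l<\rho_{l+1}$, which
proves \eqref{eq:jump}.

Now fix $l>k$, and assume that $(\LL^la)_n$ has nonnegative coefficients for
infinitely many $n$. For these $n$, H\"older's inequality shows that
$y\mapsto\frac1n\log(\LL^la)_n(e^y)$ is convex. By \eqref{eq:rate},
$-\rho_l(e^y)$ is a finite convex function on an open interval, so $\rho_l$ is
continuous. It agrees with the continuous function $m_l$ at the generic
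points, which are dense. Hence $\rho_l(q_0)=m_l(q_0)$, contrary to
\eqref{eq:jump}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:four}:}
Write $E_{ij}=E_i+E_j$. By hypothesis, $E_{03}$ and $E_{12}$ are distinct
functions that agree at some $q_0$. At $q_0$ we have
\[
E_{01}<E_{02}<E_{03}=E_{12},
\]
and every other member of $\EE_1$ is larger. So at $q_0$ the unique smallest
member of $\EE_2$ is $u=E_{01}+E_{02}$. The next value is taken by both
$v=E_{01}+E_{03}$ and $v'=E_{01}+E_{12}$. Therefore $u+v$ and $u+v'$ are
distinct members of $\EE_3$ with value $m_3(q_0)$. Proposition
\ref{prop:collision} applies with $k=3$. \qed

\section{Iterated sumsets and infinite $q$-log-convexity}

\subsection{The smallest gaps of iterated sumsets}

Let $S$ be admissible with at least four elements. Define
\begin{equation}\label{eq:process}
A_0=S,\qquad t_k=\min A_k,\qquad
A_{k+1}=\{x+y-t_k:\ x,y\in A_k,\ x\ne y\}.
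\end{equation}
Then $A_k=\Lambda^kS-\sigma_k$, where $\sigma_0=0$ and
$\sigma_{k+1}=2\sigma_k+t_k$. Each $A_k$ is admissible and has at least four
elements. Taking $y=t_k$ in \eqref{eq:process} gives
\begin{equation}\label{eq:persist}
A_k\setminus\{t_k\}\subseteq A_{k+1}.
\end{equation}
All other elements of $A_{k+1}$ exceed the third smallest element of $A_k$.
Thus the three smallest elements of $A_k$ are $t_k<t_{k+1}<t_{k+2}$. We call
\begin{equation}\label{eq:gap}
g_k=t_{k+1}-t_k=\min\Lambda^{k+1}S-2\min\Lambda^kS
\end{equation}
the $k$th \emph{gap}. The process resembles a subtractive Euclidean algorithm,
such as the one studied in \cite{KM95}. The next lemma is the key step of the
paper.

\begin{lem}\label{lem:gaps}
If two nonzero differences of elements of $S$ have an irrational ratio, then
$(t_k)_{k\ge0}$ is bounded. In particular, $g_k\to0$.
\end{lem}

\begin{proof}
Assume that $t_k\to\infty$. By \eqref{eq:persist}, each $x\in A_k$ then equals
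$t_l$ for some $l\ge k$, and belongs to all of $A_k,\ldots,A_l$.

Say that a number $a>0$ \emph{runs from} $p$ if some $A_l$ contains $p$,
$p+a$, $p+2a$ and $p+3a$. By the preceding remark, we may choose $l$ with
$t_l=p$. We need three facts.

\smallskip
(1) \emph{If $a$ runs from $p$, then it runs from $p+ja$ for every integer
$j\ge0$.}

Take $l$ with $t_l=p$. Then $A_{l+1}$ contains $p+a$, $p+2a$, $p+3a$ and
$(p+a)+(p+3a)-p=p+4a$. So $a$ runs from $p+a$, and we iterate.

\smallskip
(2) \emph{If $b$ runs from a point $p\le t_k$, then the fourth smallest
element of $A_k$ is at most $t_k+3b$.}

By (1) we may assume that $p\le t_k<p+b$. The numbers $p+b$, $p+2b$, $p+3b$
lie in some $A_l$ with $l\le k$ and exceed $t_k$. Hence they lie in $A_k$.

\smallskip
(3) \emph{If $t_k+v$ is the fourth smallest element of $A_k$, then $g_k$ runs
from $t_k+2v-g_k$.}

The process commutes with translations, so let $t_k=0$. Write the four
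smallest elements of $A_k$ as $0<a<u<v$. Then $g_k=t_{k+1}=a$ and $t_{k+2}=u$.
From \eqref{eq:process} and \eqref{eq:persist} we obtain in turn
\begin{align*}
A_{k+1}&\supseteq\{u,\ u+a,\ v,\ v+a\},\\
A_{k+2}&\supseteq\{v,\ v+a,\ u+v-a,\ u+v,\ u+v+a\},\\
A_{k+3}&\supseteq\{2v-a,\ 2v,\ 2v+a,\ 2v+2a\}.
\end{align*}
The second line uses the pairs $(u,v)$, $(u,v+a)$ and $(u+a,v+a)$. The third
uses $(v,u+v-a)$, $(v,u+v)$, $(v,u+v+a)$ and $(v+a,u+v+a)$. In each pair the
first entry is strictly smaller than the second. This proves (3).

\smallskip
Call $(a,b,P)$ \emph{good} if $a>b>0$, the ratio $a/b$ is irrational, and each
of $a$ and $b$ runs from a point not exceeding $P$. Every positive difference
of elements of $S$ is a sum of gaps. So two gaps have an irrational ratio, and
by (3) a good triple exists.

Let $(a,b,P)$ be good, and let $b$ run from $p\le P$. By (1), the sequence
$(t_k)$ has two terms in $(P,P+2a]$ that differ by $a$. At least one of them,
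say $x$, satisfies $x-p\notin\Q b$. Choose $y=p+jb$, with $j\ge0$ an integer,
such that $y<x<y+b$. By (1), $y$ and $y+b$ are also terms of $(t_k)$.

Neither $x-y$ nor $y+b-x$ lies in $\Q b$. Hence each of the intervals $[y,x]$
and $[x,y+b]$ contains a step $[t_k,t_{k+1}]$ whose length is not in $\Q b$.
Let $c=g_k$ be the smaller of these two lengths. Then
\[
c\le b/2,\qquad b/c\notin\Q,\qquad p\le t_k\le P+2a+b.
\]
By (2) and (3), $c$ runs from a point not exceeding $t_k+6b\le P+9a$. So
$(b,c,P+9a)$ is good.

Repeat this step indefinitely. The first entries of the triples are at most
$a,b,b/2,b/4,\ldots$, so the third entries never exceed $P+9(a+2b)$. We obtain
arbitrarily small gaps $g_k$ with $t_k\le P+9(a+2b)$. But only finitely many
$t_k$ lie below this bound, a contradiction.
\end{proof}

\subsection{Sequences with a discrete spectrum}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
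It suffices to show that Proposition \ref{prop:collision} applies for some $k$
and $q_0$. Suppose that it never does. Then, for every $k$ and every $q\in I$,
exactly one member of $\EE_k$ takes the value $m_k(q)$. By continuity and the
finiteness property noted in Section 2, this member is locally independent of
$q$. As $I$ is connected, $m_k$ itself belongs to $\EE_k$. Consequently
\[
\delta_k=m_{k+1}-2m_k\in G.
\]

Let $q$ be generic, and run the process \eqref{eq:process} on $S(q)$. By
\eqref{eq:gap}, $\delta_k(q)=g_k>0$, so $\delta_k\ne0$. By (a), $G$ has two
elements independent over $\Z$, and their values at $q$ have an irrational
ratio. These values are integer combinations of differences of elements of
$S(q)$. So Lemma \ref{lem:gaps} applies, and
\begin{equation}\label{eq:tozero}
\lim_{k\to\infty}\delta_k(q)=0\qquad\text{for every generic }q.
\end{equation}

We next show that the $\delta_k$ involve only finitely many $E_j$. Fix a
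generic point $q_*$, and let $t_k$ and $\sigma_k$ refer to $S(q_*)$. We claim
that every $e\in\EE_k$ is a sum of $2^k$ functions $E_j$, each satisfying
\[
E_j(q_*)\le e(q_*)-\sigma_k.
\]
This is clear for $k=0$. For distinct $e,e'\in\EE_k$, the numbers
$x=e(q_*)-\sigma_k$ and $y=e'(q_*)-\sigma_k$ lie in $A_k$. Hence
\[
(e+e')(q_*)-\sigma_{k+1}=x+y-t_k\ge\max(x,y),
\]
and the claim follows by induction. Applied to $e=m_k$, it shows that $m_k$ is
a sum of functions $E_j$ with $E_j(q_*)\le t_k$. Since $(t_k)$ is bounded, all
the $\delta_k$ lie in one finitely generated subgroup of $G$.

This subgroup is torsion-free, so it has a $\Z$-basis
$\varphi_1,\ldots,\varphi_s$. By (b), these functions are independent over
$\R$. They are continuous and the generic points are dense, so there are
generic $q_1,\ldots,q_s$ with $\det[\varphi_i(q_j)]\ne0$. By
\eqref{eq:tozero}, the coordinates of $\delta_k$ in this basis tend to $0$.
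They are integers, so $\delta_k=0$ for large $k$. This contradiction proves
the theorem. \qed

\begin{rem}
Some hypothesis on $G$ is necessary. If the $w_j$ and $x_j$ in
\eqref{eq:spectrum} are constants, then all $(\LL^ka)_n$ with $n\ge1$ are
positive constants. In that case (a) and (b) cannot both hold.
\end{rem}

\subsection{Linear recurrences}

\noindent\textbf{Proof of Theorem \ref{thm:recurrence}:}
Suppose first that $d\le3$. Irreducibility is not needed here. Put
$H_n=\det[a_{n+i+j}]_{0\le i,j\le2}$. The sequence $a$ satisfies a monic
recurrence of order $3$, so $H_{n+1}=cH_n$ for some $c\in\R(q)$. The
Desnanot--Jacobi identity gives $(\LL^2a)_n=H_na_{n+2}$. If $h$ is a geometric
sequence and $b$ is any sequence, their termwise product satisfies
$(\LL(hb))_n=h_{n+1}^2(\LL b)_n$. By induction,
\[
(\LL^{k+2}a)_n=H_{n+k}^{2^k}\,(\LL^ka)_{n+2}\qquad(k,n\ge0).
\]
The polynomials $a_n$, $(\LL a)_n$ and $H_n$ are Hankel minors, so they have
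nonnegative coefficients. Hence so do all $(\LL^ka)_n$.

Now let $d\ge4$. We verify the hypotheses of Theorem \ref{thm:main}.

\smallskip
\emph{The spectrum.} The polynomial $\Delta=\det[a_{i+j}]_{0\le i,j<d}$ is not
zero. Otherwise some nonzero polynomial of degree less than $d$ in the shift
operator would send $a$ to a sequence whose first $d$ terms vanish. By the
recurrence, that sequence would be zero. Since this polynomial is coprime to
$\chi$, we would get $a=0$.

Choose an interval $I\subset(0,\infty)$ on which the $c_i$ have no poles and
$c_0\Delta$ has no zeros. For $q\in I$, the numbers $a_n(q)$ are the moments of
a measure $\mu\ge0$ on $[0,\infty)$. The recurrence gives
$\int\chi^2\,d\mu=0$, so $\mu$ is supported on the zeros of $\chi$. Since
$\Delta(q)\ne0$, it has at least $d$ atoms. Therefore $\chi$ has $d$ simple
positive zeros $x_0>\cdots>x_{d-1}$, each of positive mass. Simple zeros are
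analytic in $q$, so they form a discrete spectrum.

Inside the field of meromorphic functions on $I$, the $x_j$ generate a
splitting field of $\chi$ over $\R(q)$. Its Galois group $\mathcal G$ permutes
them transitively. Let $\Gamma$ be the multiplicative group generated by the
ratios $x_i/x_j$. It is stable under $\mathcal G$, and the logarithm maps it
isomorphically onto $G$.

\smallskip
\emph{Hypothesis} (a). Suppose that $\Gamma$ is cyclic with generator $\tau$.
Then $x_j=x_0\tau^{n_j}$, where $n_1,\ldots,n_{d-1}$ have the same sign. Each
$\pi\in\mathcal G$ sends $\tau$ to $\tau^{\pm1}$. So the ratios
$\pi(x_j)/\pi(x_0)$ with $j\ge1$ are all less than $1$ or all greater than
$1$. Thus $\pi(x_0)\in\{x_0,x_{d-1}\}$, which contradicts transitivity. Being
finitely generated, torsion-free and not cyclic, $\Gamma$ has rank at least
$2$.

\smallskip
\emph{Hypothesis} (b). The only constant in $\Gamma$ is $1$. Indeed, let
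$\prod_jx_j^{n_j}=c>0$ with $\sum_jn_j=0$. Multiply the images of this
equation under all $\pi\in\mathcal G$. By transitivity every $x_j$ gets the
exponent $0$, so $c^{|\mathcal G|}=1$.

Let $r_1,\ldots,r_s\in\Gamma$ satisfy $\sum_i\lambda_i\log r_i=0$ with real
$\lambda_i$, not all zero. Then $\sum_i\lambda_i\,dr_i/r_i=0$ on the compact
Riemann surface of the field $\mathbb C(q,x_0,\ldots,x_{d-1})$. Taking
residues gives $\sum_i\lambda_i\operatorname{ord}_P(r_i)=0$ at every point
$P$. This linear system has integer coefficients, so it has a nonzero integer
solution $(n_i)$. The function $\prod_ir_i^{n_i}$ has no zeros or poles. It is
therefore constant, and so equal to $1$. Hence the $\log r_i$ are dependent
over $\Z$, which proves (b). \qed

\section{Exponential Riordan arrays}

We first extend Theorem \ref{thm:main} to measures supported on an infinite
arithmetic progression. The idea is that the lowest coefficient in $q$ of the
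fifth iterate has a finite spectrum.

\begin{prop}\label{prop:lattice}
Let $a_n\in\R[\gamma,q]$ satisfy
\[
a_n=u\,v^n\sum_{j\ge0}\omega_j(\gamma)\,(\gamma+j)^nq^j\qquad(n\ge0),
\]
where $u,v\in1+q\,\R[\gamma][[q]]$ and each $\omega_j\in\R[\gamma]$ is
positive on $(0,\infty)$. Then, for every sufficiently large $k$ and all large
$n$, the lowest nonzero coefficient of $(\LL^ka)_n$ with respect to $q$ is a
polynomial in $\gamma$ having a negative coefficient.
\end{prop}

\begin{proof}
The operator $\LL$ replaces the factor $uv^n$ by $(uv)^2(v^2)^n$, which has
the same form. Such factors do not change the lowest coefficient in $q$, so we
may work with $u=v=1$.

For a finite multiset $U$ of nonnegative integers, let $\|U\|$ be the sum of
its entries, called its \emph{level}, and let $x_U=\prod_{j\in U}(\gamma+j)$.
Let $\MM_0$ be the set of singletons. Let $\MM_{k+1}$ be the set of multiset
unions $U+V$ of two distinct members of $\MM_k$. As in \eqref{eq:pairs},
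induction gives
\[
(\LL^ka)_n=\sum_{U\in\MM_k}w_U(\gamma)\,x_U^n\,q^{\|U\|},\qquad
w_W=\sum_{\{U,V\}:\ U+V=W}w_Uw_V(x_U-x_V)^2.
\]
Every $w_U$ is a nonzero polynomial that is nonnegative on $(0,\infty)$.

We write multisets as strings. The members of $\MM_1$ of level at most $4$ are
$01$, $02$, $03$, $12$, $04$ and $13$. So the members of $\MM_2$ of level at
most $5$ are the following.
\[
\begin{array}{c|l}
\text{level}&\text{members of }\MM_2\\\hline
3&0012\\
4&0013,\ 0112\\
5&0014,\ 0113,\ 0023,\ 0122
\end{array}
\]
The lowest level in $\MM_3$ is $7$. It contains exactly $U=0012+0013$ and
$V=0012+0112$. Level $8$ contains the four multisets $W_1,\ldots,W_4$ obtained
by adding $0012$ to those in the last row. The lowest level in $\MM_4$ is
$14$ and contains only $U+V$, while level $15$ contains the $U+W_i$. Hence the
lowest level in $\MM_5$ is $29$, and it contains the four multisets
$U+V+U+W_i$.

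It follows that $(\LL^5a)_n=c_n(\gamma)q^{29}+O(q^{30})$, where
\[
c_n(\gamma)=\sum_{W\in\MM_5,\ \|W\|=29}w_W(\gamma)\,x_W(\gamma)^n
\]
is a finite sum with at least four terms. Choose an interval in $(0,\infty)$
on which these $w_W$ are positive and these $x_W$ are pairwise unequal. On
this interval, $c$ has a discrete spectrum in the variable $\gamma$.

Its group $G$ lies in the integer span of the functions $\log(\gamma+j)$,
which are independent over $\R$. This gives (b). The last row of the table
shows that $G$ contains
\[
\log\frac{\gamma(\gamma+4)}{(\gamma+1)(\gamma+3)}\qquad\text{and}\qquad
\log\frac{\gamma(\gamma+3)}{(\gamma+1)(\gamma+2)},
\]
which gives (a). So Theorem \ref{thm:main} applies to $c$. Since
\[
(\LL^{k+5}a)_n=(\LL^kc)_n\,q^{29\cdot2^k}+O\bigl(q^{29\cdot2^k+1}\bigr),
\]
the proposition follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:riordan}:}
(i) By the Cauchy--Binet formula and the bialternant formula for Schur
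polynomials, a Hankel minor of order $r$ has the form
\[
\sum_{Y\subseteq\{0,1,2,4\},\ |Y|=r}\
s_\lambda(q+Y)\,s_\mu(q+Y)\prod_{y,y'\in Y,\ y<y'}(y'-y)^2.
\]
This has nonnegative coefficients, so the sequence is $q$-SM. Its spectrum on
$(0,\infty)$ is $(q+4,q+2,q+1,q)$, and $x_0x_3-x_1x_2=q-2$. Theorem
\ref{thm:four} applies.

(ii) From \eqref{eq:bell} we get
$B_n(\gamma,q)=e^{-q}\sum_{j\ge0}(\gamma+j)^nq^j/j!$. Proposition
\ref{prop:lattice} applies.

(iii) The row-generating polynomials are $B_n(Nq,q)$. They are $q$-SM for
$N\ge0$, because $(B_n)$ is $(\gamma,q)$-SM. By Proposition
\ref{prop:lattice}, we can choose $k$ and $n$ with
\[
(\LL^kB)_n=\sum_{i\ge i_0}\sum_{j\ge0}c_{i,j}\,q^i\gamma^j
\quad\text{and}\quad c_{i_0,j_0}<0\ \text{ for some }j_0.
\]
After the substitution $\gamma=Nq$, the coefficient of $q^{i_0+j_0}$ is
$\sum_{j\le j_0}c_{i_0+j_0-j,\,j}N^j$. This is negative for large $N$. \qed

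\section{Applications}

\subsection{A refinement of Eulerian numbers}

Define a triangle by $A_{0,k}=\delta_{0,k}$ and
\[
A_{n,k}=(k+\gamma)A_{n-1,k}+(n-k+1)A_{n-1,k-1},
\]
and let $A_n(\gamma,q)=\sum_kA_{n,k}q^k$. At $\gamma=1$ these are the Eulerian
polynomials.

\begin{prop}
The sequence $(A_n(\gamma,q))_{n\ge0}$ is not infinitely
$(\gamma,q)$-log-convex.
\end{prop}

\begin{proof}
The recurrence reads
$A_n=(1-q)(q\partial_q+\gamma)A_{n-1}+(n+\gamma)qA_{n-1}$. So
$q\partial_q+\gamma$ maps $(1-q)^{-n-\gamma}A_{n-1}$ to
$(1-q)^{-n-\gamma-1}A_n$. By induction,
\[
A_n(\gamma,q)=(1-q)^{n+\gamma+1}\sum_{j\ge0}\binom{\gamma+j}{j}(\gamma+j)^nq^j.
\]
Proposition \ref{prop:lattice} applies.
\end{proof}

\begin{rem}
This triangle is a specialization of the six-parameter recurrence
\cite[(4.1)]{Zhu21} at nonnegative parameters, except for $b_1=-1$. The
triangle of coefficients of $B_n(\gamma,q)$ is its specialization at
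$a_1=b_2=1$, $a_2=\gamma$ and $a_0=b_0=b_1=0$. By Theorem
\ref{thm:riordan}~(ii), the row-generating polynomials of that recurrence are
therefore not infinitely log-convex jointly in their seven indeterminates.
\end{rem}

\subsection{Dyck paths counted by returns}

Let $\alpha_1,\ldots,\alpha_h$ be nonzero polynomials in $q$ with nonnegative
coefficients. Give weight $\alpha_i$ to each up step that ends at height $i$.
Let $D_n$ be the total weight of the Dyck paths of length $2n$ and height at
most $h$. These are the Stieltjes--Rogers polynomials, and they form a $q$-SM
sequence, also when $h=\infty$ \cite[Section 9]{PSZ23}.

For $h<\infty$ and $q>0$, let $J$ be the symmetric tridiagonal matrix indexed
by $0,\ldots,h$ with zero diagonal and $J_{i-1,i}=\sqrt{\alpha_i}$. Then
$D_n=(J^{2n})_{0,0}$. The eigenvalues of $J$ are simple and symmetric about
$0$, and no eigenvector vanishes at index $0$. So $(D_n)$ has a discrete
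spectrum on $(0,\infty)$, formed by the squares of the $\lceil h/2\rceil$
positive eigenvalues. These squares are the eigenvalues of the block of $J^2$
on the odd indices.

\begin{prop}
For every finite $h\ge7$, the polynomials that count Dyck paths of height at
most $h$ by their number of returns to the axis are $q$-SM but not
$4$-$q$-log-convex.
\end{prop}

\begin{proof}
Here $\alpha_1=q$ and $\alpha_i=1$ for $i\ge2$. At $q=1$ we have
$x_j=4\cos^2((j+1)\theta)$ with $\theta=\pi/(h+2)$. Since
$0<\cos\theta\cos4\theta<\cos2\theta\cos3\theta$, we get $x_0x_3<x_1x_2$ at
$q=1$.

The only entry of the odd block of $J^2$ that depends on $q$ is its first
diagonal entry $q+1$. Hence $x_0\ge q$, and $x_3(q)\ge x_3(1)>0$ for $q\ge1$.
Deleting row and column $0$ of $J$ leaves a matrix of norm less than $2$, so
$x_2<x_1<4$ by interlacing. Thus $x_0x_3>x_1x_2$ for large $q$, and Theorem
\ref{thm:four} applies.
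\end{proof}

In particular, the Stieltjes--Rogers polynomials in the indeterminates
$\alpha_1,\alpha_2,\ldots$ are not $4$-log-convex in these indeterminates.

\subsection{Narayana polynomials of bounded height}

Take $h=2d$ and $(\alpha_1,\ldots,\alpha_h)=(1,q,1,q,\ldots,1,q)$, and write
$N_n^{(d)}(q)$ for $D_n$. For $1\le n\le2d$ the height restriction is void,
and $N_n^{(d)}(q)$ is the Narayana polynomial
$\sum_k\frac1n\binom nk\binom n{k+1}q^k$.

\begin{prop}
For every $d\ge4$, the sequence $(N_n^{(d)}(q))_{n\ge0}$ is $q$-SM but not
infinitely $q$-log-convex.
\end{prop}

\begin{proof}
The odd block of $J^2$ is tridiagonal of size $d$, with diagonal entries $1+q$
and adjacent entries $\sqrt q$. Hence
\[
x_j=1+q+2\sqrt q\,\cos\frac{(j+1)\pi}{d+1}\qquad(0\le j<d).
\]
As polynomials in $\sqrt q$, these are pairwise coprime. So their logarithms
are independent over $\R$, and Theorem \ref{thm:main} applies.
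\end{proof}

\subsection{Carlitz--Riordan $q$-Catalan numbers}

The $q$-Catalan numbers of Carlitz and Riordan \cite{CR64} are given by
$C_0=1$ and $C_{n+1}=\sum_{k=0}^nq^kC_kC_{n-k}$. They count Dyck paths by
area, and equal $D_n$ for $h=\infty$ and $\alpha_i=q^{i-1}$.

\begin{prop}
The sequence $(C_n(q))_{n\ge0}$ is $q$-SM but not infinitely $q$-log-convex.
\end{prop}

\begin{proof}
For $0<q<1$ the infinite matrix $J$ is a compact self-adjoint operator, and
the first basis vector is cyclic. Its eigenvalues are simple. Since $J$ is
analytic in $q$, its positive eigenvalues, listed in decreasing order, are
analytic on $(0,1)$ \cite[Chapter VII]{Kat76}. As before, $(C_n)$ has a
discrete spectrum $(x_j)_{j\ge0}$ on $(0,1)$. The poles of
$F(z)=\sum_nC_nz^n$ are exactly the numbers $1/x_j$.

We claim that, for each fixed $j$,
\begin{equation}\label{eq:atoms}
\log x_j=2j\log q+q^{j+1}+O(q^{j+2})\qquad(q\to0^+).
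\end{equation}
Expansions of this kind go back to Ramanujan, see Andrews \cite{And05}. We
include a short proof. With the usual $q$-Pochhammer symbols, put
\[
R(z)=\sum_{n\ge0}\frac{(-z)^nq^{n(n-1)}}{(q;q)_n}.
\]
Then $R(z)=R(qz)-zR(q^2z)$. Since $F(z)=1/(1-zF(qz))$, we get
$F(z)=R(qz)/R(z)$. A common zero $z$ of $R(z)$ and $R(qz)$ would give
$R(q^mz)=0$ for all $m\ge0$, contrary to $R(0)=1$. So the zeros of $R$ are
exactly the $1/x_j$.

The substitutions $z=q^{-2j}w$ and $n=j+m$ give
\[
(q;q)_\infty R(q^{-2j}w)=(-w)^jq^{-j(j+1)}\Phi_j(w,q),
\]
where
\[
\Phi_j(w,q)=\sum_{m\ge-j}(-w)^mq^{m(m-1)}(q^{j+m+1};q)_\infty.
\]
The function $\Phi_j$ is analytic near $(1,0)$, and $\Phi_j(w,0)=1-w$. At
$w=1$, pair the terms $m$ and $1-m$ for $1\le m\le j+1$. The pair with $m=1$
contributes $-q^{j+1}(q^{j+2};q)_\infty$. A pair with $m\ge2$ contributes
$O(q^{(m-1)^2+j+1})$, and the terms with $m\ge j+2$ contribute $O(q^{j+2})$.
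Thus $\Phi_j(1,q)=-q^{j+1}+O(q^{j+2})$. By the implicit function theorem, $R$
has a zero
\[
z_j=q^{-2j}\bigl(1-q^{j+1}+O(q^{j+2})\bigr).
\]
On the circle $|z|=q^{-2j-1}$, the term $n=j+1$ of $R$ dominates the sum of
the others when $q$ is small. By Rouch\'e's theorem, the only zeros inside are
$z_0,\ldots,z_j$. Hence $z_j=1/x_j$, which proves \eqref{eq:atoms}.

Suppose that a finite sum $\sum_j\lambda_j\log x_j$ vanishes on $(0,1)$. By
\eqref{eq:atoms}, its coefficient of $\log q$ is zero. If $j$ were the least
index with $\lambda_j\ne0$, the sum would then be
$\lambda_jq^{j+1}+O(q^{j+2})$, which is impossible. So the $\log x_j$ are
independent over $\R$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
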